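\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[coro]{Remark}
\newtheorem{defi}[coro]{Definition}

\def\DD{{\mathbb D}} \def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\cG{{\cal G}} \def\cO{{\cal O}} \def\cU{{\cal U}} \def\cV{{\cal V}}
\def\bR{{\bf R}} \def\eps{\varepsilon} \def\Id{\mathrm{Id}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Rot}{Rot}

\title{Wildness without flexible points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonatti and Shinohara showed that $C^1$-small perturbations can split
isolated saddles off certain partially hyperbolic chain recurrence classes
on $3$-manifolds. This yields classes which are both volume hyperbolic and
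wild. Their proof rests on the theory of flexible periodic points.

We give a short proof which does without that theory. The orbit to be
ejected only has to satisfy two inequalities, and the perturbation consists
essentially of a twist and a radial dilation. As in the original argument,
the ejected orbits approximate the class of a nearby diffeomorphism, and
the class of the initial diffeomorphism when the latter is generic.
\end{abstract}

{\footnotesize 2020 \emph{Mathematics Subject Classification}:
37C20, 37C29, 37D30.

\emph{Key words and phrases}: wild dynamics, chain recurrence class,
partial hyperbolicity, $C^1$-perturbation.}

\section{Introduction}

\subsection{Backgrounds}

A $C^1$-generic diffeomorphism is \emph{tame} if it has finitely many chain
recurrence classes, and \emph{wild} otherwise (see \cite{BC}). The classical
source of wildness is the absence of dominated splittings, which produces
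sinks or sources \cite{BDP}. Volume hyperbolicity excludes this mechanism.
Bonatti and Shinohara \cite{BS2} found another one, compatible with volume
hyperbolicity, in which the new classes are saddles. They deduced that every
closed $3$-manifold carries locally generic diffeomorphisms with neither
attractors nor repellers, and later extended the method to horseshoes
\cite{BS3}.

Their strategy is the following. Take a saddle whose stable manifold is a
plane, in a fundamental domain of which the class is confined to finitely
many disjoint discs. Move the strong stable curve off these discs, and then
make the weak stable direction unstable. The saddle is now cut off from the
class.

In \cite{BS2} this is done with the two main theorems of \cite{BS1}. One
produces \emph{flexible} periodic points, whose stable cocycle lies on a
short path joining a homothety to a non-hyperbolic cocycle through cocycles
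with distinct positive eigenvalues. The other realizes any curves of the
right isotopy class, in the torus of orbits, as the strong stable
separatrices of such a point.

We keep the strategy and use neither theorem. Three observations make this
possible.
\begin{itemize}
\item One should look at the \emph{norm} of the stable return map $P$,
rather than at its eigenvalues. An orbit for which $\|P\|$ is not too small
is found by shadowing, with no perturbation.
\item If the orbit passes near a saddle with non-real stable eigenvalues,
then $P$ can be composed with any rotation at small cost. All the resulting
maps have the same norm, so the basin of the orbit needs no attention. One of
them has trace zero, hence a scalar square, and another has the eigenvalue
$\|P\|$.
\item There is no need to prescribe the strong stable curve, or to know its
isotopy class. It misses some open set, and we push the discs into that set.
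\end{itemize}
We also obtain the discs directly, without refining the Markov partition or
building its center-stable lamination.

Besides the strategy, several devices come from earlier work. Spreading an
isotopy over many homothetic fundamental domains is the ``retarding'' of
\cite{BS1}, which goes back to \cite{BD}. Accumulating small rotations along
an orbit comes from \cite{M,BDP}. Changing a derivative gradually across
scales is used in \cite{Go,BS1}. The final pitchfork bifurcation is that of
\cite{BS2}. Apart from classical hyperbolic theory and Franks' lemma, we
quote only the generic properties listed in Section~\ref{ss.exist}. They come
from \cite{BC,ABCDW}, on which the original proof also depends.

\subsection{Statement of the result}

Let $M$ be a closed Riemannian $3$-manifold. For a hyperbolic periodic point
$p$ of $f\in\mathrm{Diff}^1(M)$, we write $\cO(p)$, $C(p,f)$ and $H(p,f)$ for
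its orbit, chain recurrence class and homoclinic class, and $p_g$ for its
continuation. The \emph{$s$-index} of $p$ is $\dim W^s(p)$. Its class is
\emph{trivial} if $C(p,f)=\cO(p)$. Closeness of compact sets refers to the
Hausdorff distance. The other terms are recalled in Section~\ref{s.markov}.

\begin{theo}[Bonatti--Shinohara]\label{t.wild}
Let $f\in\mathrm{Diff}^1(M)$ have a partially hyperbolic filtrating Markov
partition $\bR$, of saddle or attracting type, and hyperbolic periodic points
$p\in\bR$, $p_1$ and $q$ such that:
\begin{itemize}
\item $p$ has $s$-index $2$ and large stable manifold;
\item $p_1$ is homoclinically related with $p$ and has non-real stable
eigenvalues;
\item $q$ has $s$-index $1$, and $C(q_g,g)=C(p_g,g)$ for all $g$ near $f$.
\end{itemize}
Then, for any $\delta>0$, there is $g$ arbitrarily $C^1$-close to $f$ with
hyperbolic periodic points $x_g$ and $y_g$, of $s$-index $1$ and $2$
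respectively, whose chain recurrence classes are trivial.

Their orbits lie in the $\delta$-neighborhood of $C(p,f)$ and are
$\delta$-close to $C(p_g,g)$. They can be taken $\delta$-close to $C(p,f)$
itself whenever
\begin{equation}\tag{$*$}\label{e.star}
H(p_{h_j},h_j)\longrightarrow C(p,f)\quad\text{for some sequence }h_j\to f,
\end{equation}
and in particular when $f$ is $C^1$-generic.
\end{theo}

\begin{rema}
Theorem~1 of \cite{BS2} asserts closeness to $C(p,f)$ without mentioning
\eqref{e.star}. We do not prove that sentence for a non-generic $f$ which
fails \eqref{e.star}, if there is one. The argument of \cite{BS2} does not
reach this case either. The orbit ejected there is homoclinically related
with $p_h$ for a perturbation $h$ of $f$, and is shown to be almost dense in
$C(p_h,h)$. It lies in $H(p_h,h)$, so it can approximate $C(p,f)$ only if
\eqref{e.star} holds. Thus Theorem~\ref{t.wild} contains everything that the
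original proof establishes. Whether \eqref{e.star} always holds is a question
about connecting pseudo-orbits of arbitrary diffeomorphisms, to which we do
not know the answer.
\end{rema}

The consequence drawn in \cite{BS2} follows with no additional hypothesis.

\begin{coro}\label{c.wild}
For generic $g$ in a neighborhood of $f$, the class $C(p_g,g)$ is a limit of
saddle orbits of $s$-index $1$ with trivial classes, and also of such orbits
of $s$-index $2$. In particular $g$ is wild.
\end{coro}

{\bf Organization of this paper.}
In Section~\ref{s.markov} we extract from the Markov partition the one
topological fact that we need. In Section~\ref{s.eject} we define soft
periodic points, eject them, show that they exist, and conclude.

\section{Partially hyperbolic filtrating Markov partitions}\label{s.markov}

Throughout, a \emph{disc} is a closed two-dimensional $C^1$-disc.

\subsection{Filtrating sets and trivial classes}

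A compact set $A$ is an \emph{attracting region} if $f(A)\subset\Int A$. A
\emph{repelling region} $A'$ is an attracting region for $f^{-1}$. The
intersection $\bR=A\cap A'$ is then a \emph{filtrating set}. It remains
filtrating under $C^0$-small perturbations, and it contains every chain
recurrence class that it meets.

We say that a point \emph{escapes} if its backward orbit is not contained in
$\bR$, and that a set escapes if all its points do. A class contained in
$\bR$ has no escaping point, and forward iterates of escaping points escape.

\begin{rema}\label{r.escape}
If a compact set escapes, then it does so in bounded time, since $\bR$ is
closed. Hence a neighborhood of it escapes for every diffeomorphism
sufficiently $C^0$-close to $f$.
\end{rema}

\begin{lemm}\label{l.trivial}
Let $x$ be a hyperbolic periodic point. If $C(x,f)$ meets some local stable
manifold of $x$ only at $x$, then $C(x,f)$ is trivial.
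\end{lemm}

\begin{proof}
Suppose that $z\in C(x,f)\setminus\cO(x)$, and take a small closed
neighborhood $V$ of $\cO(x)$ with $z\notin V$. Consider pseudo-orbits from
$z$ to $x$ with jumps tending to $0$, and on each of them the last point
outside $V$. A limit of these points belongs to $C(x,f)\setminus\Int V$ and
has all its positive iterates in $V$. So it lies in
$W^s(\cO(x))\setminus\cO(x)$, and one of its iterates contradicts the
hypothesis.
\end{proof}

\subsection{Markov partitions and their lids}

We recall the definitions of \cite{BS2}. A \emph{rectangle} is a subset of
$M$ which is $C^1$-diffeomorphic to $\DD^2\times[0,1]$. Its \emph{side}
corresponds to $\partial\DD^2\times[0,1]$, and its two \emph{lids} to
$\DD^2\times\{0\}$ and $\DD^2\times\{1\}$. A \emph{vertical sub-rectangle} of
a rectangle $R$ is a rectangle in $R$ which avoids the side of $R$ and has
one lid in each lid of $R$.

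Let $\bR=\bigcup R_i$ be a finite union of rectangles and $S$ the union of
their lids. Consider the following conditions.
\begin{itemize}
\item[(M1)] $\bR=A\cap A'$ is a filtrating set, the sides of the $R_i$ lie in
$\partial A$, and distinct rectangles meet only along their lids.
\item[(M2)] There is a continuous cone field on $\bR$ with the following
properties. If $z,f(z)\in\bR$, then $Df$ sends the non-zero vectors of the
cone at $z$ into the interior of the cone at $f(z)$, and expands them for
some fixed metric. In suitable coordinates $\DD^2\times[0,1]$ on each $R_i$,
the cones contain the vertical direction and no horizontal direction.
\end{itemize}

\begin{defi}
Under (M1) and (M2), $\bR$ is a \emph{partially hyperbolic filtrating Markov
partition}
\begin{itemize}
\item of \emph{saddle type} if the $R_i$ are disjoint, $S\subset\partial A'$,
and the components of $f(R_j)\cap R_i$ are vertical sub-rectangles of $R_i$;
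\item of \emph{attracting type} if $A=\bR$ and $A'=M$; any non-empty
intersection of two rectangles is a lid of one, interior to a lid of the
other; and each component of $f(R_j)\cap R_i$ is a vertical sub-rectangle of
$R_i$, or else is the image of a lid of $R_j$ and lies in a lid of $R_i$.
\end{itemize}
A hyperbolic periodic point $p\in R_i$ of $s$-index $2$ has \emph{large
stable manifold} if it lies in a disc of $W^s(p)\cap R_i$ whose boundary is
in the side of $R_i$.
\end{defi}

Besides (M1) and (M2), we shall use only the following condition.
\begin{itemize}
\item[(M3)] Either $S\subset\partial A'$ or $f(S)\subset S$.
\end{itemize}

\begin{lemm}\label{l.lids}
A partially hyperbolic filtrating Markov partition $\bR$ of $f$ satisfies
{\rm(M3)}. Moreover, every $h$ which is $C^1$-close to $f$ satisfies
{\rm(M1)--(M3)} on $\psi(\bR)$, for some diffeomorphism $\psi$ which is
$C^1$-close to the identity.
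\end{lemm}

\begin{proof}
Conditions (M1) and (M2) are open, so for the saddle type we take $\psi=\Id$.
Consider the attracting type.

Let $E$ be a lid of $R_j$, and orient the vertical segments of $R_j$ away
from $E$. Their images fill $T=f(R_j)\subset\Int\bR$ and are tangent to the
cones. On each component of $T\cap R_i$ take the height $t$ of $R_i$ or
$1-t$, whichever increases along these curves. These functions glue to a
continuous map $T\to\RR/\ZZ$. It lifts to a function $T\to\RR$ which
increases strictly along the curves, and so attains its minimum only on
$f(E)$.

Let $V$ be a component of some $T\cap R_i$ containing a minimum point. If $V$
is the image of a lid, then $f(E)=V\subset S$. Otherwise $V$ is a vertical
sub-rectangle and the minimum is attained on a whole lid $E'$ of $V$, so that
$E'\subset f(E)$. By minimality, $T$ does not cross $S$ along $E'$. Hence $T$
coincides with $V$ near $E'$ and has a corner along $\partial E'$. This forces
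$\partial E'=f(\partial E)$, so again $f(E)=E'\subset S$. This proves (M3).

Now $S$ is a finite union of disjoint discs with
$\partial S\subset\partial A$, so $f(S)\subset S\setminus\partial S$, and $S$
is normally expanded by (M2). A compact normally expanded surface which is
sent into its own interior persists \cite{Fe,HPS,Be}: for $h$ close to $f$
there is $\psi$, $C^1$-close to the identity, with
$h(\psi(S))\subset\psi(S)$. Then $\psi^{-1}\circ h\circ\psi$ is close to $f$
and satisfies (M1)--(M3) on $\bR$.
\end{proof}

\subsection{The trace of the partition on a stable manifold}

\begin{defi}
A hyperbolic periodic point $x\in\bR$ of $s$-index $2$ is \emph{enclosed} if
it lies in a disc of $W^s(x)$ whose boundary is disjoint from $A$.
\end{defi}

A point with large stable manifold is enclosed: pull its disc back by one
period. If $x$ is enclosed then so is $f^{-1}(x)$, hence so is every point of
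its orbit. The property is $C^1$-open, because compact parts of stable
manifolds vary continuously.

\begin{lemm}\label{l.discs}
Assume {\rm(M1)--(M3)}. Let $x\notin S$ be enclosed, of period $n$, and put
$F=f^n$. Then there are a disc $D\subset W^s(x)$ with
$x\in F(D)\subset\Int D$, and a finite union $K$ of disjoint discs in
$\Int D\setminus F(D)$, such that the closure of $D\setminus(F(D)\cup K)$
escapes.
\end{lemm}

\begin{proof}
Give $W=W^s(x)$ its intrinsic topology, for which it is a plane. Since
$x\in\Int A'$, we have $W\subset\Int A'$, and so $W\cap\bR=W\cap A$. By (M3)
and $x\notin S$, the surface $W$ meets no lid. Points of $W\cap\bR$ stay in
$\bR$ in the future, so $W$ is tangent to no non-zero vector of the cones. In
particular $W$ is transverse to the vertical segments, and the vertical
projection $W\cap R_i\to\DD^2$ is a local diffeomorphism of surfaces with
boundary.

Each point of $W$ lies in a backward iterate of the enclosing disc, and the
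boundary of that iterate misses $A$. So each component of $W\cap R_i$ is
compact. It therefore covers $\DD^2$, and is a disc. Thus $W\cap A$ is a
locally finite union of disjoint discs with boundaries in $\partial A$.

Let $D$ be the one containing $x$. Since $F(D)$ is a connected subset of
$W\cap\Int A$ containing $x$, it lies in $\Int D$. The boundary of
$F^{-1}(D)$ misses $A$, so $F^{-1}(D)\cap A$ consists of $D$ and finitely
many other discs, all interior to $F^{-1}(D)$. Let $K$ be the image under $F$
of these other discs. If $z$ is in the closure of $D\setminus(F(D)\cup K)$,
then $F^{-1}(z)\notin\Int A$, and so $f^{-n-1}(z)\notin A$.
\end{proof}

\section{Ejection of soft periodic points}\label{s.eject}

\subsection{Soft points: definition and isolation}

Let $x$ be a hyperbolic periodic point of $s$-index $2$ and period $n$. Put
\[
E_i=E^s(f^i(x)),\qquad T_i=Df^i|_{E_0},\qquad
\kappa_i=\|T_i\|\,\|T_i^{-1}\|,\qquad P=T_n .
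\]

\begin{defi}
The point $x$ is \emph{$\eps$-soft} if
\[
(1+\eps)^{-n}<\|P\|<1
\qquad\text{and}\qquad
\sum_{i=0}^{n-1}\frac1{\kappa_i}>\frac1\eps .
\]
\end{defi}

The first condition will pay for the dilation, and the second for the twist.

\begin{prop}\label{p.eject}
Let $f$ satisfy {\rm(M1)--(M3)} and let $\cU$ be a $C^1$-neighborhood of $f$.
There is $\eps>0$ with the following property. If $x\notin S$ is enclosed and
$\eps$-soft, then some $g\in\cU$ has hyperbolic periodic points of $s$-index
$1$ and $2$ with trivial classes. Their orbits can be taken arbitrarily close
to $\cO(x)$.
\end{prop}

\subsection{The two dimensional setting}

A \emph{twist} of a Euclidean plane is a map
$\rho(z)=\Rot_{\theta(|z|)}z$, where the angle
$\theta\colon[0,\infty)\to[-\pi,\pi]$ is smooth, is constant near $0$, and
satisfies $|t\theta'(t)|\le1$. This condition is invariant under rescaling.
Since $\int_0 dt/t$ diverges, the angle can pass from any value to any other
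inside an arbitrarily small ball around $0$.

For $a\in[0,1]$, let $\rho^a$ be the twist with angle $a\theta$.
Differentiating gives
\begin{equation}\label{e.root}
\|D\rho^a-\Id\|\le a\sup|\theta|+a\sup|t\theta'(t)|\le(\pi+1)\,a .
\end{equation}
Twists preserve $|z|$, so
$\rho^{a_{n-1}}\circ\dots\circ\rho^{a_0}=\rho$ whenever $\sum a_i=1$.

\begin{lemm}\label{l.plane}
Let $P$ be a linear map of the plane with singular values $0<s'<s<1$. Let $D$
be a disc with $0\in P(D)\subset\Int D$, and $K$ a finite union of disjoint
discs in $\Int D\setminus P(D)$. Then there are a twist $\rho$ and a
diffeomorphism $\zeta$, both supported arbitrarily near $0$, such that
$\zeta$ is arbitrarily $C^1$-close to the identity and equal to it near $0$,
and $G=P\circ\rho\circ\zeta$ satisfies:
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\arabic{enumi})}
\item $|G(z)|\le\sqrt s\,|z|$ for all $z$;
\item near $0$, $G$ is linear with eigenvalues $s$ and $\pm s'$;
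\item the strong stable manifold $W^{ss}(0,G)$ is disjoint from $K$.
\end{enumerate}
\end{lemm}

\begin{proof}
\emph{Two angles.} The trace of $P\Rot_\theta$ takes opposite values at
$\theta=0$ and $\theta=\pi$, so it vanishes at some $\alpha\in[0,\pi]$. By the
Cayley--Hamilton theorem, $L=P\Rot_\alpha$ satisfies
\[
L^2=c\,\Id,\qquad c=-\det P .
\]
Next, take a unit vector $v$ with $|Pv|=s$, and $\omega\in[-\pi,\pi]$ with
$\Rot_\omega Pv=sv$. Then $Pv$ is an eigenvector of $P\Rot_\omega$ with
eigenvalue $s$. The other eigenvalue is $(\det P)/s=\pm s'$; let $\ell$ be its
eigenline.

\emph{From $P$ to $L$.} Let $\rho_0$ be a twist supported in a small ball
inside $D$, with angle $\alpha$ on a smaller ball $B$. Put
$G_0=P\circ\rho_0$. Then $G_0(D)=P(D)$ and $|G_0(z)|\le s|z|$. Choose $k$ with
$G_0^k(D)\subset B$, and put
\[
D_0=G_0^k(D),\qquad K_0=G_0^k(K),\qquad U=\Int D_0\setminus L(D_0).
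\]
The set $U$ is an open annulus containing $K_0$, and the annuli $L^j(U)$,
$j\ge0$, are disjoint. The sets $G_0^j(K)$, $0\le j<k$, do not meet $D_0$.

\emph{From $L$ to $P\Rot_\omega$.} Let $\rho_1$ be a twist with angle $\omega$
near $0$, and with angle $\alpha$ outside a ball contained in $D_0$. Put
$G_1=P\circ\rho_1$, so that $G_1(D_0)=L(D_0)$. For $j$ large, $G_1^j(U)$ lies
in a ball on which $G_1$ is linear. Hence $O=U\setminus G_1^{-j}(\ell)$ is a
non-empty open set disjoint from $W^{ss}(0,G_1)$.

There is a smooth isotopy $(\xi_t)_{t\in[0,1]}$, compactly supported in $U$,
with $\xi_0=\Id$ and $\xi_1(K_0)\subset O$. Indeed, $K_0$ consists of disjoint
discs in the connected surface $U$, so we may shrink each of them and then
carry it along a path into $O$.

\emph{Performing the isotopy slowly.} Fix a large integer $m$. On each annulus
$c^jU=L^{2j}(U)$, $0\le j<m$, put
\[
\zeta(z)=c^j\,\bigl(\xi_{(j+1)/m}\circ\xi_{j/m}^{-1}\bigr)(c^{-j}z),
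\]
and put $\zeta=\Id$ elsewhere. Conjugating by a scalar does not change
derivatives, so $\zeta\to\Id$ in the $C^1$-topology as $m\to\infty$. Let
$\rho$ be the twist equal to $\rho_0$ outside $B$ and to
$z\mapsto c^m\rho_1(c^{-m}z)$ in $B$. Then (2) holds, and so does (1) for $m$
large, since $|G(z)|\le s|\zeta(z)|$.

By construction, $G$ equals $G_0$ outside $D_0$, equals $L\circ\zeta$ on
$D_0\setminus c^mD_0$, and equals $z\mapsto c^mG_1(c^{-m}z)$ on the forward
invariant disc $c^mD_0$. Thus $G^k(K)=K_0$, and
\[
G^2\bigl(c^j\xi_{j/m}(z)\bigr)=c^{j+1}\xi_{(j+1)/m}(z)
\qquad(z\in U,\ 0\le j<m).
\]
So $G^{k+2m}(K)=c^m\xi_1(K_0)\subset c^mO$, and this set is disjoint from
$W^{ss}(0,G)$. This proves (3).
\end{proof}

\subsection{Ejecting a soft point: proof of Proposition~\ref{p.eject}}

Let $x\notin S$ be enclosed and $\eps$-soft, with $\eps<1/20$. We shall
perturb $f$ by at most a constant times $\eps$, the constant being independent
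of $x$. This will prove the proposition.

By Franks' lemma \cite{Fr}, an arbitrarily small perturbation, supported near
$\cO(x)$ and preserving it, makes $f$ linear in exponential charts at the
points $f^i(x)$. The linear maps can be any maps close enough to the
derivatives. The hypotheses survive, because they are open except for
$f(S)\subset S$, and $\cO(x)$ is disjoint from $S$. So we assume that $f$ is
linear in these charts, and that $P$ has distinct singular values
$s'<s=\|P\|$.

\medskip
\noindent\emph{Inserting planar maps.}
Fix a smooth function $\beta\colon\RR\to[0,1]$, supported in $[-1,1]$ and
equal to $1$ near $0$, with $|\beta'|\le2$. For $0\le i<n$, let $\varphi_i$ be
a diffeomorphism of $E_i$ which fixes $0$, is supported in the ball of radius
$r$, and satisfies $\|D\varphi_i-\Id\|\le\eta\le1/4$. Extend it to
$E_i\oplus E_i^\perp$ by
\[
\hat\varphi_i(z,\nu)=\bigl(z+\beta(\nu/r)(\varphi_i(z)-z),\ \nu\bigr).
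\]
Since $|\varphi_i(z)-z|\le\eta r$, we have $\|D\hat\varphi_i-\Id\|\le3\eta$.

To \emph{insert} the $\varphi_i$ means to replace $f$ by
$f\circ\hat\varphi_i$ near $f^i(x)$. For small $r$, this changes $f$ by at
most $C_0\eta$ in the $C^1$-distance, where $C_0$ is uniform near $f$ and
independent of the orbit. The $C^0$-size of the change tends to $0$ with $r$.
The planes $E_i$ remain locally invariant, and the return map on $E_0$ becomes
\begin{equation}\label{e.return}
P\circ(T_{n-1}^{-1}\varphi_{n-1}T_{n-1})\circ\dots\circ
(T_0^{-1}\varphi_0T_0).
\end{equation}
At any fixed point of this map, the eigenvalue transverse to $E_0$ is still
the unstable eigenvalue of $x$. If the $\varphi_i$ are linear near $0$, then
the new diffeomorphism is linear near $\cO(x)$, and we may insert again at a
smaller scale.

\medskip
\noindent\emph{Step 1: the strong stable manifold escapes.}
Take $D$ and $K$ from Lemma~\ref{l.discs}. Replacing them by forward iterates
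under $f^n$, we may assume that $D,\dots,f^n(D)$ lie in the linear charts,
with $D\subset E_0$. Take $\rho$, $\zeta$ and $G$ from Lemma~\ref{l.plane}. The
weights $a_i=\kappa_i^{-1}/\sum_j\kappa_j^{-1}$ satisfy $\sum a_i=1$ and
$\kappa_ia_i<\eps$. Insert
\[
\varphi_0=\rho^{a_0}\circ\zeta,\qquad
\varphi_i=T_i\circ\rho^{a_i}\circ T_i^{-1}\quad(0<i<n).
\]
By \eqref{e.root} we have $\|D\varphi_i-\Id\|\le5\eps$, if $\zeta$ is close
enough to the identity. By \eqref{e.return}, the resulting diffeomorphism
$g_1$ has return map $G$ on $D$.

Take the supports so small that $G(D)=P(D)$ and that
$D\setminus(P(D)\cup K)$ still escapes (Remark~\ref{r.escape}). Since
$\bigcap_j G^j(D)=\{0\}$, every non-zero point of $W^{ss}(0,G)\cap D$ is a
forward iterate of a point of $D\setminus G(D)$. The latter point is not in
$K$, so both escape.

\medskip
\noindent\emph{Step 2: the weak eigenvalue becomes $1$.}
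Let $Q=DG(0)$. Let $J$ be a small segment, centered at $0$, of the strong
stable line of $Q$, and let $I$ be the closure of $J\setminus Q(J)$. By Step~1
the compact set $I$ escapes. Define $t$ by $(1+t)^n=1/s$; softness gives
$0<t<\eps$. Insert into $g_1$ the radial dilations
\[
\varphi_i(z)=\bigl(1+t\beta(|z|/r)\bigr)z,\qquad
\|D\varphi_i-\Id\|\le3\eps,
\]
with $r$ so small that $I$ still escapes. Call the result $g_2$.

Where the return map was $Q$, it is now $z\mapsto\lambda(z)Qz$, with
$1\le\lambda\le1/s$ and $\lambda=1/s$ near $0$. On $J$ it multiplies each
point by a scalar of modulus between $s'$ and $s'/s<1$. So the backward orbit
of every point of $J\setminus\{0\}$ meets $I$, and $J\setminus\{0\}$ escapes
for $g_2$.

\medskip
\noindent\emph{Step 3: the two saddles.}
Choose linear coordinates on $E_0$ in which the return map of $g_2$ is
\[
(u,v)\longmapsto(u,\sigma v),\qquad\sigma=\pm s'/s,
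\]
near the square $[-1,1]^2$. This square may be as small as we like in $M$. By
Step~2 and Remark~\ref{r.escape}, there is $b\in(0,1)$ such that
\[
Y=[-b,b]\times\{\,|\sigma|\le|v|\le1\,\}
\]
escapes for every diffeomorphism close to $g_2$. Insert a single map
$\varphi_0$, obtained by cutting off
\[
(u,v)\longmapsto\bigl(u+\tau u(u^2-b^2),\,v\bigr)
\]
outside a neighborhood of the square. For small $\tau>0$, the resulting
diffeomorphism $g$ is arbitrarily $C^1$-close to $g_2$. Every point of
$[-b,b]\times[-1,1]$ with $v\ne0$ escapes, since its backward orbit meets $Y$.

The points $(\pm b,0)$ are hyperbolic periodic points of $s$-index $1$, with
local stable manifolds $\{\pm b\}\times[-1,1]$. Their classes lie in $\bR$, so
they are trivial by Lemma~\ref{l.trivial}.

The point $(0,0)$ is hyperbolic of $s$-index $2$, with local stable manifold
$(-b,b)\times[-1,1]$. Its class can meet this set only at points $(u,0)$. If
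$u\neq0$, the backward orbit of $(u,0)$ accumulates on $(b,0)$ or $(-b,0)$,
and these belong to other classes. So Lemma~\ref{l.trivial} applies to $(0,0)$
as well.

These orbits are close to $\cO(x)$ because the square is small. Steps~1 and~2
cost at most $8C_0\eps$, and the other perturbations are arbitrarily small. So
$g\in\cU$ if $\eps$ is small enough. \qed

\subsection{Existence of enclosed soft points}\label{ss.exist}

There is a residual set $\cG\subset\mathrm{Diff}^1(M)$ of diffeomorphisms $f$
whose periodic points are all hyperbolic, and such that for every periodic
point $p$:
\begin{itemize}
\item[(G1)] $C(p,f)=H(p,f)$, and periodic points of this class with the same
$s$-index are homoclinically related (\cite{BC,ABCDW}; see also
\cite[Theorem~2.8]{DGWY});
\item[(G2)] the closure of the set of Lyapunov vectors
$(\chi_1\le\chi_2\le\chi_3)$ of the periodic orbits in $H(p,f)$ is convex
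\cite[Corollary~2]{ABCDW}.
\end{itemize}

\begin{lemm}\label{l.exist}
Let $f\in\cG$ satisfy {\rm(M1)--(M3)}. Suppose that $p$ is enclosed, that it
is homoclinically related with a point $p_1$ having non-real stable
eigenvalues, and that $C(p,f)$ contains a periodic point $q$ of $s$-index $1$.
Then, for all $\eps,\delta>0$, there is an enclosed $\eps$-soft point
$x\notin S$ whose orbit is $\delta$-close to $C(p,f)$.
\end{lemm}

\begin{proof}
We have $\chi_2(p)<0<\chi_2(q)$, and $\chi_3>0$ at both points. By (G2) and
(G1), some periodic point $w$ homoclinically related with $p$ satisfies
$-\log(1+\eps)<\chi_2(w)<0$. Let $m$ be its period, and fix $\mu$ with
\[
(1+\eps)^{-m}<\mu<e^{m\chi_2(w)} .
\]
Choose an infinite, transitive, locally maximal hyperbolic set
$\Gamma\subset H(p,f)$ which contains $p$, $p_1$ and $w$ and is
$\delta/2$-close to $H(p,f)=C(p,f)$. The set $\Gamma$ accumulates on $p$ along
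$W^u_{\mathrm{loc}}(p)$, which is tangent to the cones. So it contains a point
$z_0\notin S$.

If $z\in\Gamma$ follows $w$ closely enough during $km$ iterates, then
\begin{equation}\label{e.norm}
\bigl\|Df^{km}|_{E^s(z)}\bigr\|\ge c_1\mu^k,
\end{equation}
where $c_1>0$ and the required closeness do not depend on $k$. Indeed, in a
continuous frame of $E^s$ this map is a product of $k$ matrices close to
$Df^m|_{E^s(w)}$. If the eigenvalues of the latter have the same modulus,
\eqref{e.norm} follows from $\|\cdot\|\ge|\det|^{1/2}$. Otherwise it follows by
iterating a vector in a thin invariant cone around the dominant eigenline.

Let $\eta>0$ be small. By transitivity, there is a pseudo-orbit in $\Gamma$
from $w$ to $w$ which visits $p$, $p_1$ and $z_0$, is $\eta$-dense in $\Gamma$,
and has jumps small enough for $\eta$-shadowing. Let $l$ be its length. Append
$k$ turns around $\cO(w)$, and shadow the resulting periodic pseudo-orbit by a
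periodic orbit in $\Gamma$. Let $x$ be the point of this orbit corresponding to
the visit to $p_1$. Its period $n$ divides $l+km$. Since $\Gamma$ is infinite,
$n\to\infty$ as $\eta\to0$, uniformly in $k$.

For $\eta$ small enough, the following hold for every $k$.
\begin{itemize}
\item $\cO(x)$ is $\delta$-close to $C(p,f)$.
\item $\cO(x)$ has a point outside $S$, near $z_0$. So $x\notin S$ by (M3).
\item $x$ is enclosed, because $\cO(x)$ passes near $p$ and compact parts of
stable manifolds vary continuously on $\Gamma$.
\item $\|P\|<1$, because $\Gamma$ is hyperbolic and $n$ is large.
\item $\sum_{i<n}\kappa_i^{-1}>1/\eps$. Indeed, the stable return map of $p_1$
is conjugate to a similarity, so at $p_1$ the numbers $\kappa_i$, $i\ge0$, are
bounded. Hence $\sum_{i<N}\kappa_i^{-1}>1/\eps$ at $p_1$ for some $N$, and by
continuity also at the nearby points of $\Gamma$.
\end{itemize}

Fix such an $\eta$, small enough for \eqref{e.norm} as well. The $l$ iterates
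not spent in the appended turns change norms by a bounded factor. So, with
$c_2>0$ independent of $k$, we have for large $k$
\[
\|P\|^{(l+km)/n}\ \ge\ \bigl\|Df^{l+km}|_{E^s(x)}\bigr\|
\ \ge\ c_2\mu^k\ >\ (1+\eps)^{-(l+km)} .
\]
Thus $\|P\|>(1+\eps)^{-n}$, and $x$ is $\eps$-soft.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.wild}}

Recall that $C(p_h,h)$ varies upper semicontinuously with $h$, and that its
subset $H(p_h,h)$ varies lower semicontinuously.

\begin{proof}[Proof of Theorem~\ref{t.wild}]
By Lemma~\ref{l.lids}, every $h\in\cG$ close to $f$ satisfies the hypotheses of
Lemma~\ref{l.exist}, with the set $\psi(\bR)$ and the continuations of $p$,
$p_1$ and $q$. Choose such an $h$, so close to $f$ that $C(p_h,h)$ lies in the
$\delta/3$-neighborhood of $C(p,f)$. If \eqref{e.star} holds, choose $h$ near
some $h_j$ with $j$ large, so that $C(p_h,h)$ is also $\delta/3$-close to
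$C(p,f)$. When $f\in\cG$, condition \eqref{e.star} holds with $h_j=f$, by (G1).

Since $C(p_h,h)=H(p_h,h)$, there is an arbitrarily small open neighborhood
$\cV$ of $h$ on which $C(p_g,g)$ stays $\delta/3$-close to $C(p_h,h)$. Let
$\eps$ be given by Proposition~\ref{p.eject} for $h$ and $\cV$.
Lemma~\ref{l.exist} provides an enclosed $\eps$-soft point $x$ of $h$, outside
the lids, whose orbit is $\delta/3$-close to $C(p_h,h)$. The proposition then
gives $g\in\cV$ and points $x_g$, $y_g$ of $s$-index $1$ and $2$ with trivial
classes, whose orbits are $\delta/3$-close to $\cO(x)$. The assertions on
distances follow from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.wild}]
Triviality of the class of a hyperbolic periodic orbit is an open property,
because classes vary upper semicontinuously and the orbit is robustly locally
maximal. In the second paragraph of the preceding proof, $h$ may be any element
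of $\cG$ in a fixed neighborhood of $f$, and $\cV$ is arbitrarily small. So, for
each $\delta$, an open and dense subset of that neighborhood consists of
diffeomorphisms $g$ having saddle orbits of both indices, with trivial classes,
$\delta$-close to $C(p_g,g)$. Intersect these subsets over $\delta=1/j$,
$j\ge1$.
\end{proof}

\begin{thebibliography}{ABCDW}

\bibitem[ABCDW]{ABCDW} F.~Abdenur, Ch.~Bonatti, S.~Crovisier, L.~J.~D\'{\i}az
and L.~Wen, \emph{Periodic points and homoclinic classes}, Ergodic Theory
Dynam. Systems {\bf 27} (2007), 1--22.

\bibitem[Be]{Be} P.~Berger, \emph{Persistence of laminations}, Bull. Braz.
Math. Soc. {\bf 41} (2010); arXiv:0807.4952.

\bibitem[BC]{BC} Ch.~Bonatti and S.~Crovisier, \emph{R\'ecurrence et
g\'en\'ericit\'e}, Invent. Math. {\bf 158} (2004), 33--104.

\bibitem[BD]{BD} Ch.~Bonatti and L.~J.~D\'{\i}az, \emph{On maximal transitive
sets of generic diffeomorphisms}, Publ. Math. IH\'ES {\bf 96} (2002), 171--197.

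\bibitem[BDP]{BDP} Ch.~Bonatti, L.~J.~D\'{\i}az and E.~R.~Pujals, \emph{A
$C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or
infinitely many sinks or sources}, Ann. of Math. {\bf 158} (2003), 355--418.

\bibitem[BS1]{BS1} Ch.~Bonatti and K.~Shinohara, \emph{Flexible periodic
points}, Ergodic Theory Dynam. Systems {\bf 35} (2015); arXiv:1212.1634.

\bibitem[BS2]{BS2} Ch.~Bonatti and K.~Shinohara, \emph{Volume hyperbolicity and
wildness}, Ergodic Theory Dynam. Systems {\bf 38} (2018). We refer to the
version arXiv:1505.07901.

\bibitem[BS3]{BS3} Ch.~Bonatti and K.~Shinohara, \emph{A mechanism for ejecting
a horseshoe from a partially hyperbolic chain recurrence class}, Ergodic Theory
Dynam. Systems {\bf 44} (2024).

\bibitem[DGWY]{DGWY} L.~J.~D\'{\i}az, K.~Gelfert, X.~Wang and J.~Yang,
\emph{Lyapunov spectrum of homoclinic classes}, arXiv:2604.25063.

\bibitem[Fe]{Fe} N.~Fenichel, \emph{Persistence and smoothness of invariant
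manifolds for flows}, Indiana Univ. Math. J. {\bf 21} (1971), 193--226.

\bibitem[Fr]{Fr} J.~Franks, \emph{Necessary conditions for stability of
diffeomorphisms}, Trans. Amer. Math. Soc. {\bf 158} (1971), 301--308.

\bibitem[Go]{Go} N.~Gourmelon, \emph{A Franks' lemma that preserves invariant
manifolds}, Ergodic Theory Dynam. Systems {\bf 36} (2016).

\bibitem[HPS]{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds},
Lecture Notes in Math. {\bf 583}, Springer, 1977.

\bibitem[M]{M} R.~Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math.
{\bf 116} (1982), 503--540.

\end{thebibliography}

\end{document}
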